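\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Graph Eigenvalues and Steiner Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k(G)$ be the $k$-th largest adjacency eigenvalue of a graph $G$ of order $n$. The bound on $\lambda_k(G)$ in terms of $n$ that comes from projection constants is known to be sharp only for $k\in\{2,3,4,8,24\}$. We show that taking the degree into account leads to exact answers for every $k\ge8$. If $G$ has average degree $d$, then
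\[
4(k-2)(\lambda_k(G)+1)\le (k-8)(d+1)+\frac{4k-2}{k-1}\,n,
\]
with equality for closed blowups of the line graph of $K_k$.

This is the first of an infinite sequence of sharp bounds. For each integer $s\ge3$ and all large $k$, we bound $\lambda_k(G)$ when the maximum degree is at most an explicit threshold of size about $s^2n/k$. Equality holds exactly for closed blowups of the block intersection graphs of Steiner systems $S(3,s,k)$. We also prove that, at maximum degree $s^2n/k$ with $s>0$ real, the trace bound on $\lambda_k(G)$ is asymptotically sharp if and only if $s$ is an integer.
\end{abstract}
\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ of order $n$ has adjacency eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$, average degree $d(G)$ and maximum degree $\Delta(G)$. A \emph{closed blowup} of $G$ replaces every vertex by a clique of one fixed size and every edge by a complete bipartite graph. For $k\ge2$ and $0<p\le1$, put
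\[
c_k(p):=\sup\left\{\frac{\lambda_k(G)+1}{n}:\ n=|V(G)|\ge k,\ \ \Delta(G)+1\le pn\right\}.
\]
Closed blowups show that $c_k(1)$ is the constant $c_k=\sup\lambda_k(G)/n$, whose study was begun by Powers \cite{Pow} and Hong \cite{Hong} and developed by Nikiforov \cite{Nik}.

Tang \cite{Tang} proved that $c_3=1/3$. Wakhare \cite{Wak} then bounded $c_k$ by the maximal projection constant in dimension $k-1$. Together with a theorem of Der\k{e}gowska and Lewandowska \cite{DL}, this gives
\begin{equation}\label{eq:order}
\lambda_k(G)\le\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1,
\end{equation}
which was also proved by Sivashankar \cite{Siv}; see their joint paper \cite{STW}. The bound is sharp when $\RR^{k-1}$ contains $\binom k2$ equiangular lines. Such systems are known only for $k\in\{2,3,4,8,24\}$, and these are the only $k\ge2$ for which $c_k$ is known.

Sivashankar \cite[Section 5.2]{Siv} asked what happens when the degree is prescribed, and in particular how to improve the trace bound, which in our notation reads
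\begin{equation}\label{eq:trace}
c_k(p)\le\sqrt{p/k}.
\end{equation}
Disjoint cliques give $c_k(p)=p$ for $p\le1/k$, so the problem begins at $p>1/k$. For small $k$, Paulin \cite{Pau} has determined the joint ranges of $(\lambda_1,\lambda_2)$ and of $(\lambda_2,\lambda_3)$. We know of no earlier exact result for general $k$ and $p>1/k$.

If \eqref{eq:trace} is nearly attained, then the top $k$ eigenvalues carry almost all of the Frobenius norm of $A(G)+I$. So the loss in \eqref{eq:trace} is governed by the following question.

\medskip
\centerline{\em How close can a positive semidefinite matrix of rank $k$ be to a $0/1$ matrix?}
\medskip

Our first answer is Lemma~\ref{lem:musin}. It leads to a weighted master inequality, Theorem~\ref{thm:master}, with two free parameters. One choice of the parameters gives \eqref{eq:order}. Another gives, for every $k\ge8$,
\[
4(k-2)(\lambda_k(G)+1)\le(k-8)(d(G)+1)+\frac{4k-2}{k-1}\,n .
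\]
This is Corollary~\ref{cor:tri}. It is sharp for each such $k$, and for $k=8$ it is the known bound $c_8\le5/28$. Equality holds for closed blowups of the line graph of $K_k$, which Linz \cite{Linz} used to bound $c_k$ from below.

At higher degrees the answer involves designs. A \emph{Steiner system} $S(3,s,k)$ is a family of $s$-subsets of $[k]$, called blocks, such that each triple lies in exactly one block. For a family $\cB$ of sets, let $\Gamma(\cB)$ be the graph on $\cB$ in which two sets are adjacent when they meet. Define
\begin{equation}\label{eq:constants}
b_j:=\binom sj^2\Big/\binom kj,\qquad
p_{s,k}:=b_1-b_2+\frac3s\,b_3,\qquad
\theta_{s,k}:=\frac{s(1-p_{s,k})}{k-s}.
\end{equation}
Thus $p_{s,k}\sim s^2/k$ for fixed $s$. Our main result, Theorem~\ref{thm:steiner}, says that for $s\ge3$ and $k\ge k_0(s)$,
\[
\Delta(G)+1\le p_{s,k}\,n\quad\Longrightarrow\quad\lambda_k(G)\le\theta_{s,k}\,n-1,
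\]
and that equality holds if and only if $G$ is a closed blowup of $\Gamma(\cB)$ for a Steiner system $\cB$ of type $S(3,s,k)$. Steiner systems therefore play the role that maximal equiangular systems play in \eqref{eq:order}, but they are plentiful. They exist for $s=3$ and all $k$, and for $s=4$ and all $k\equiv2,4\pmod 6$ \cite{Han}. For any $s$ they exist for all large $k$ such that $\binom{s-i}{3-i}$ divides $\binom{k-i}{3-i}$ for $i=0,1,2$ \cite{Kee}. In all these cases, once $k\ge k_0(s)$, we obtain the exact value
\[
c_k(p_{s,k})=\theta_{s,k}.
\]

The integrality of $s$ is forced by the problem. Corollary~\ref{cor:integer} shows that for real $s>0$, the bound \eqref{eq:trace} at $p=s^2/k$ is asymptotically sharp as $k\to\infty$ if and only if $s$ is an integer.

We do not determine any new value of the unrestricted constant $c_k$, and $c_5$ remains open. We also make no attempt to estimate $k_0(s)$.

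Several ideas come from earlier work. Testing a graph against a projection follows \cite{Tang,Wak,Siv}. Rank and trace estimates for squared inner products were used for related problems in \cite{BC,DL}. Lemma~\ref{lem:musin} is a robust form of Musin's theorem \cite{Mus} that a spherical two-distance set in $\RR^r$ whose two inner products have nonnegative sum has at most $\binom{r+1}2$ points. Its proof uses the symmetrization of Motzkin and Straus \cite{MS}. The search for large cliques in Section~\ref{sec:cliques} is modelled on the claw arguments of Hoffman \cite{Hof} and Neumaier \cite{Neu}, although we have only a mean square hypothesis and no bound on the least eigenvalue.

Section~\ref{sec:var} proves the master inequality and its corollary. Section~\ref{sec:cliques} shows that a graph which nearly attains \eqref{eq:trace} is close to an intersection graph. Section~\ref{sec:steiner} turns this approximate structure into the exact theorem.

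\section{Variational Bound}\label{sec:var}

Integrals are taken with respect to the uniform probability measure $\mu$ on $[n]$. A symmetric $n\times n$ matrix $K$ acts on $L^2(\mu)$ by $(Kf)(x)=\int K(x,y)f(y)\,dy$, so the eigenvalues of the operator are those of the matrix divided by $n$. We write $\tr K=\int K(x,x)\,dx$, and $\langle K,L\rangle=\iint KL$ for the Hilbert--Schmidt inner product, with norm $\|K\|$. The all-ones matrix is $J$.

\begin{defn}\label{def:P}
Let $W$ be a symmetric $n\times n$ matrix with entries in $[0,1]$, and let $2\le k\le n$. Let $\theta$ be the $k$-th largest eigenvalue of the operator $W$, and put $\bar w=\iint W$. In the span of the top $k$ eigenfunctions, choose orthonormal functions $f_1,\dots,f_{k-1}$ of mean zero. For $a,\gamma\ge0$, define
\[
P(x,y):=\gamma+a\sum_{i=1}^{k-1}f_i(x)f_i(y).
\]
\end{defn}

For a graph we always take $W=A(G)+I$. Then $\theta=(\lambda_k(G)+1)/n$ and $\bar w=(d(G)+1)/n$.

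Since $\langle f_i,Wf_i\rangle\ge\theta$, we have $\langle W,P\rangle\ge\gamma\bar w+(k-1)a\theta$. Also $\|P\|^2=\gamma^2+(k-1)a^2$. Hence
\begin{equation}\label{eq:basic}
\iint\bigl(W(1-P)^2+(1-W)P^2\bigr)\le(1-2\gamma)\bar w-2(k-1)a\theta+\gamma^2+(k-1)a^2 .
\end{equation}
For a $0/1$ matrix $W$, the left side equals $\|W-P\|^2$. All of our upper bounds on $\theta$ come from lower bounds on this quantity.

\begin{lem}\label{lem:musin}
Let $v_1,\dots,v_n\in\RR^r$ and $0\le\gamma\le\frac12$. Put $P_{ij}=\langle v_i,v_j\rangle+\gamma$, and let $e_{ij}$ be the distance from $P_{ij}$ to $\{0,1\}$. Then for all $w_1,\dots,w_n\ge0$,
\[
\sum_{i,j}w_iw_je_{ij}^2\ge\binom{r+1}{2}^{-1}\Bigl(\sum_iw_i(P_{ii}-1)_+\Bigr)^2 .
\]
\end{lem}

\begin{proof}
Discard the indices with $P_{ii}\le1$, so that $e_{ii}=P_{ii}-1>0$. By homogeneity we may assume $\sum_iw_ie_{ii}=1$. On this simplex, choose a minimizer $w$ of the left side with smallest support, and discard the indices outside the support.

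For $i\ne j$, add $te_{jj}$ to $w_i$ and subtract $te_{ii}$ from $w_j$. This preserves the normalization. The left side becomes a quadratic in $t$ with leading coefficient $2e_{ii}e_{jj}(e_{ii}e_{jj}-e_{ij}^2)$. If the coefficient were nonpositive, an endpoint of the feasible interval would be a minimizer with smaller support. So $e_{ij}^2\le e_{ii}e_{jj}$ for all $i,j$.

We claim that
\begin{equation}\label{eq:pointwise}
|P_{ij}(P_{ij}-1)|\le e_{ij}\sqrt{P_{ii}P_{jj}} .
\end{equation}
If $P_{ij}\ge\frac12$, then $e_{ij}=|P_{ij}-1|$, and the claim holds because $(P_{ij})$ is positive semidefinite. If $P_{ij}<\frac12$, then $e_{ij}=|P_{ij}|$, and by Cauchy--Schwarz
\[
|P_{ij}-1|\le1+e_{ij}\le1+\sqrt{e_{ii}e_{jj}}\le\sqrt{P_{ii}P_{jj}} .
\]

Now consider the matrix
\[
K_{ij}=\sqrt{\frac{w_iw_j}{P_{ii}P_{jj}}}\;P_{ij}(P_{ij}-1).
\]
Its diagonal entries sum to $1$, and $K_{ij}^2\le w_iw_je_{ij}^2$ by \eqref{eq:pointwise}. In the expansion
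\[
P_{ij}(P_{ij}-1)=\langle v_i,v_j\rangle^2-(1-2\gamma)\langle v_i,v_j\rangle-\gamma(1-\gamma),
\]
the first term defines a matrix of rank at most $\binom{r+1}2$, and the other two terms define negative semidefinite matrices. So $K$ has at most $\binom{r+1}2$ positive eigenvalues. Their sum is at least $1$, and therefore $\sum_{i,j}K_{ij}^2\ge\binom{r+1}2^{-1}$.
\end{proof}

\begin{thm}[Weighted master inequality]\label{thm:master}
In the setting of Definition~\ref{def:P}, for all $a\ge0$ and $0\le\gamma\le\frac12$,
\[
2(k-1)a\,\theta\le(1-2\gamma)\bar w+\gamma^2+(k-1)a^2-\binom k2^{-1}\bigl((k-1)a+\gamma-1\bigr)_+^2 .
\]
\end{thm}

\begin{proof}
The integrand in \eqref{eq:basic} is at least the squared distance from $P(x,y)$ to $\{0,1\}$. Apply Lemma~\ref{lem:musin} with $r=k-1$ and all weights equal to $1/n$. Then use $\int(P(x,x)-1)_+\,dx\ge(\tr P-1)_+$ and $\tr P=(k-1)a+\gamma$.
\end{proof}

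\begin{cor}\label{cor:tri}
For every $k\ge8$ and every graph $G$ of order $n\ge k$,
\[
4(k-2)(\lambda_k(G)+1)\le(k-8)(d(G)+1)+\frac{4k-2}{k-1}\,n .
\]
Equality holds for every closed blowup of the line graph of $K_k$. In particular,
\[
c_k\left(\frac{2(2k-3)}{k(k-1)}\right)=\frac{2(k-3)}{k(k-1)} .
\]
\end{cor}

\begin{proof}
Take $\gamma=4/k\le\frac12$ and $a=\frac{2(k-2)}{k(k-1)}$, so that $(k-1)a+\gamma=2$. Theorem~\ref{thm:master} gives
\[
\frac{4(k-2)}k\,\theta\le\frac{k-8}k\,\bar w+\frac{16}{k^2}+\frac{4(k-2)^2}{k^2(k-1)}-\frac2{k(k-1)}
=\frac{k-8}{k}\,\bar w+\frac{4k-2}{k(k-1)} .
\]
Multiplying by $kn$ proves the inequality. The line graph of $K_k$ is regular, with $n=\binom k2$, $d+1=2k-3$ and $\lambda_k+1=k-3$, and these values give equality. A closed blowup multiplies all three numbers by the same factor.
\end{proof}

\begin{rem}
For any $k\ge2$, the choice $\gamma=\frac12$ and $a=\frac{\sqrt{k+1}}{2(k-1)}$ in Theorem~\ref{thm:master} gives
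\[
\sqrt{k+1}\;\theta\le\frac{k^2-(\sqrt{k+1}-1)^2}{2k(k-1)} ,
\]
which is the known bound \eqref{eq:order}.
\end{rem}

\section{Clique Decomposition}\label{sec:cliques}

We first compute the eigenvalues of our examples.

\begin{lem}\label{lem:examples}
Let $1\le s<k$. Let $\cB$ be either the family of all $s$-subsets of $[k]$, or a Steiner system $S(3,s,k)$ with $s\ge3$. Then every closed blowup of $\Gamma(\cB)$ is regular and satisfies
\[
\theta\ge\frac{s(1-\bar w)}{k-s}.
\]
In the Steiner case, $\bar w=p_{s,k}$.
\end{lem}

\begin{proof}
Let $\chi_i$ be the indicator function of the vertices whose block contains $i$. The number of blocks that contain $i$ and meet a given block $B$ depends only on whether $i\in B$. In the Steiner case this follows by inclusion--exclusion, since a block other than $B$ meets $B$ in at most two points. Summing over $i$ shows that the graph is regular. It also follows that $W$ acts as a scalar $\theta'\le\bar w$ on the span of the functions $\chi_i-\chi_j$. This span has dimension $k-1$ and is orthogonal to the constants, so $\theta\ge\theta'$.

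Let $T=\sum_i\chi_i(x)\chi_i(y)$ record the intersection sizes, and let $\gamma=\iint T=s^2/k$. The operator $T-\gamma J$ has trace $s-\gamma$, and its range lies in the span above. Since $W(x,y)T(x,y)=T(x,y)$,
\[
\gamma=\langle W,T\rangle=\gamma\bar w+(s-\gamma)\theta' ,
\]
which gives $\theta'=s(1-\bar w)/(k-s)$.

In the Steiner case $T\in\{0,1,2,s\}$, so $W=T-\binom T2+\frac3s\binom T3$. Moreover $\iint\binom Tj=b_j$ for $j\le3$. Hence $\bar w=p_{s,k}$.
\end{proof}

For the rest of the paper, fix a real number $s>0$, and consider a sequence of graphs along which $k\to\infty$. All asymptotic notation refers to this sequence and is uniform in the vertices and sets involved. In Definition~\ref{def:P}, take
\[
\gamma=\frac{s^2}k,\qquad a=\frac{s-\gamma}{k-1}\sim\frac sk,
\]
so that $\tr P=s$. Let $N(x)$ be the closed neighborhood of $x$. We assume that, for some number $p=(1+o(1))\gamma$,
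\begin{equation}\label{eq:hyp}
\mu(N(x))\le p\quad\text{for all }x,\qquad\theta\ge(1-o(1))a .
\end{equation}

Let $\phi_1,\dots,\phi_k$ be the top orthonormal eigenfunctions. Bessel's inequality for the row $W(x,\cdot)$ gives $\theta^2\sum_i\phi_i(x)^2\le p$. Also $\sum_if_i(x)^2\le\sum_i\phi_i(x)^2$. Hence $P(x,x)\le s+o(1)$, and for large $k$,
\begin{equation}\label{eq:bounded}
|P(x,y)|\le s+1\quad\text{for all }x,y .
\end{equation}

Define the \emph{cost} of a vertex by
\[
\epsilon(x):=\int\bigl(W(x,y)-P(x,y)\bigr)^2dy+\tfrac12\bigl(p-\mu(N(x))\bigr).
\]
Since $\frac12\le1-2\gamma$ for large $k$, inequality \eqref{eq:basic} gives
\begin{equation}\label{eq:cost}
\int\epsilon\le(1-2\gamma)p-2(k-1)a\theta+\gamma^2+(k-1)a^2\le o(a).
\end{equation}
Choose any positive $\eta=\eta_k\to0$ with $\int\epsilon\le\eta^3a$. Call $x$ \emph{good} if $\epsilon(x)\le\eta a$, and \emph{bad} otherwise. Call $x$ \emph{clean} if it is good and the bad vertices in $N(x)$ have measure at most $\eta a$. Let $X$ be the set of clean vertices.

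\begin{lem}\label{lem:structure}
Under \eqref{eq:hyp}, the number $s$ is an integer and $\mu(X)=1-o(1)$. For large $k$ there are an integer $h\le(1+o(1))k$ and $s$-element sets $B_x\subseteq[h]$, for $x\in X$, such that
\[
P(x,y)=|B_x\cap B_y|+o(1)\qquad(x,y\in X).
\]
If every good vertex is clean, then also $\mu\{x\in X:i\in B_x\}\ge a-o(a)$ for every $i\in[h]$.
\end{lem}

\begin{proof}
The bad vertices have measure at most $\eta^2$. So the average over $x$ of their measure inside $N(x)$ is at most $p\eta^2=O(\eta^2a)$. By Markov's inequality, $\mu(X)=1-O(\eta)$.

As operators, $P^2=aP+\gamma(\gamma-a)J$. For good $x$, the rows $W(x,\cdot)$ and $P(x,\cdot)$ have $L^2$ norm $O(\sqrt a)$ and differ by $o(\sqrt a)$. Hence, for good $x$ and $y$,
\begin{equation}\label{eq:common}
\mu(N(x))=sa+o(a),\qquad\mu(N(x)\cap N(y))=aP(x,y)+o(a),
\end{equation}
where the first estimate uses the second term of the cost. Call a pair $x,y$ \emph{accurate} if $|W(x,y)-P(x,y)|\le\eta^{1/4}$. A good vertex forms an accurate pair with all vertices outside a set of measure $\sqrt\eta\,a$. By \eqref{eq:common}, an accurate pair of good vertices has a common neighborhood of measure $aW(x,y)+o(a)$. We write $C\approx C'$ if the symmetric difference of $C$ and $C'$ has measure $o(a)$.

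\emph{Splitting one neighborhood.} Fix a clean vertex $x$. Choose a maximal set $y_1,\dots,y_m$ of good, pairwise nonadjacent vertices of $N(x)$ such that all pairs $x,y_i$ and all pairs $y_i,y_j$ with $i\ne j$ are accurate. The sets
\[
C_j=N(x)\cap N(y_j)
\]
have measure $a+o(a)$, and their pairwise intersections have measure $o(a)$. There is no room in $N(x)$ for $\lfloor s\rfloor+1$ such sets, so $m\le s$.

Call $z\in N(x)$ \emph{typical} if it is good and forms accurate pairs with $x,y_1,\dots,y_m$. Since $x$ is clean, the other vertices of $N(x)$ have measure $o(a)$. By maximality, every typical vertex lies in some $C_j$. Thus $N(x)\approx C_1\cup\dots\cup C_m$, and comparing measures gives $m=s$. In particular, $s$ is an integer.

Suppose that a typical vertex $z$ lies in $C_j$ and in no other $C_i$. Then $N(z)\cap N(x)$ has measure $a+o(a)$. For $i\ne j$ it meets $C_i\subseteq N(y_i)$ in measure $o(a)$. Hence $N(z)\cap N(x)\approx C_j$. We call $C_j$ a \emph{cell} of $x$, and we call the set of these vertices $z$ its \emph{core}. So every cell $C$ has a core $C^\circ\approx C$, and each $z\in C^\circ$ is good and satisfies $\mu(C\setminus N(z))=o(a)$.

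\emph{Comparing cells.} Let $C$ and $C'$ be cells of any two clean vertices, and let $g(w)=\int_CP(w,z)\,dz$. From the spectrum of $P$,
\[
\int g^2\le a^2\mu(C)+\gamma^2\mu(C)^2=a^3+o(a^3).
\]
For good $w$, Cauchy--Schwarz gives $g(w)=\mu(N(w)\cap C)+o(a)$. So $g=a+o(a)$ on the core of $C$, and the integral of $g^2$ outside $C$ is $o(a^3)$. On the core of $C'$ we have $g\ge\mu(C\cap C')-o(a)$. It follows that
\[
\mu(C'\setminus C)\,\mu(C\cap C')^2=o(a^3).
\]
Therefore either $C\approx C'$ or $\mu(C\cap C')=o(a)$. For large $k$, the condition $\mu(C\cap C')>a/2$ is thus an equivalence relation on cells.

Number the classes $1,\dots,h$ and choose a representative cell from each. Let $B_x$ be the set of classes of the $s$ cells of $x$. Then
\[
\mu(N(x)\cap N(y))=a|B_x\cap B_y|+o(a),
\]
and \eqref{eq:common} gives the estimate for $P$.

If a vertex $z$ lay in the cores of $s+1$ representatives, then $\mu(N(z))\ge(s+1)a-o(a)$, contrary to \eqref{eq:hyp}. Hence $h(a-o(a))\le s$, that is, $h\le(1+o(1))k$. Finally, a clean vertex $z$ in the core of the $i$-th representative has $i\in B_z$. Since cores consist of good vertices, this proves the last claim.
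\end{proof}

\begin{cor}\label{cor:integer}
Let $s>0$. If $s$ is an integer, then $\lim_{k\to\infty}k\,c_k(s^2/k)=s$. Otherwise,
\[
\limsup_{k\to\infty}k\,c_k(s^2/k)<s .
\]
\end{cor}

\begin{proof}
By \eqref{eq:trace}, the upper limit is at most $s$. If it equals $s$, then some sequence of graphs satisfies \eqref{eq:hyp} with $p=s^2/k$, and $s$ is an integer by Lemma~\ref{lem:structure}. Conversely, let $s$ be an integer and apply Lemma~\ref{lem:examples} to the family of all $s$-subsets. The union bound gives $\bar w\le s^2/k$, and so $\theta\ge(1-o(1))s/k$.
\end{proof}

\section{Steiner Systems}\label{sec:steiner}

\begin{thm}\label{thm:steiner}
For every integer $s\ge3$ there is $k_0(s)$ with the following property. If $k\ge k_0(s)$ and $G$ is a graph of order $n\ge k$ with $\Delta(G)+1\le p_{s,k}\,n$, then
\[
\lambda_k(G)\le\theta_{s,k}\,n-1 .
\]
Equality holds if and only if $G$ is a closed blowup of $\Gamma(\cB)$ for a Steiner system $\cB$ of type $S(3,s,k)$.
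\end{thm}

\begin{proof}
By Lemma~\ref{lem:examples}, these blowups satisfy the degree condition and have $\theta\ge\theta_{s,k}$. So take any sequence of graphs, with $k\to\infty$, that satisfy the degree condition and have $\theta\ge\theta_{s,k}$. It suffices to show that for large $k$ they are such blowups and have $\theta=\theta_{s,k}$.

Condition \eqref{eq:hyp} holds with $p=p_{s,k}$. We have
\[
\gamma=b_1,\qquad\gamma^2+(k-1)a^2=b_1+2b_2,\qquad(k-1)a\,\theta_{s,k}=\gamma(1-p).
\]
Thus \eqref{eq:cost} becomes
\begin{equation}\label{eq:budget}
\int\epsilon\le\cE-2(k-1)a(\theta-\theta_{s,k}),\qquad\cE:=b_2+\frac3s\,b_3 .
\end{equation}
Here $\cE\sim b_2$, and $b_2$ has order $a^2$. So Lemma~\ref{lem:structure} applies with any $\eta\to0$ such that $\eta\ge k^{-1/4}$.

\medskip
\emph{Step 1: an approximate bound.} For such an $\eta$, define on $X\times X$
\[
T(x,y)=|B_x\cap B_y|,\qquad R=(T-1)_+,\qquad D=P-T .
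\]
From now on, operators act on $L^2(X,\mu)$, and the measure is not renormalized. For $S\subseteq[h]$ let $\mu_S=\mu\{x\in X:S\subseteq B_x\}$. Then
\[
\iint\binom Tj=\sum_{|S|=j}\mu_S^2,\qquad\sum_{|S|=j}\mu_S=\binom sj\mu(X).
\]
All entries of $D$ are $o(1)$, so the point of $\{0,1\}$ nearest to $P(x,y)$ is $\min(T(x,y),1)$. Hence $|W-P|\ge|R+D|$ on $X\times X$, and
\begin{equation}\label{eq:start}
\cE\ge\|R\|^2+2\langle R,D\rangle+\|D\|^2+\int_{[n]\setminus X}\epsilon .
\end{equation}
Entrywise we have $R\le R^2$, so $|\langle R,D\rangle|\le o(1)\|R\|^2$. We also have $R^2\ge\binom T2$ entrywise, so
\begin{equation}\label{eq:pairs}
\|R\|^2\ge\sum_{|S|=2}\mu_S^2\ge\binom s2^2\mu(X)^2\Big/\binom h2\ge(1-o(1))b_2 .
\end{equation}
Comparing \eqref{eq:start} with \eqref{eq:pairs}, we see that every term of \eqref{eq:pairs} is $(1+o(1))b_2$, and that
\begin{equation}\label{eq:small}
\|D\|^2=o(a^2),\qquad\int_{[n]\setminus X}\epsilon=o(a^2).
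\end{equation}

Use this first with $\eta=k^{-1/4}$. It shows that the vertices of cost greater than $k^{-1/4}a$ have total cost $o(a^2)$. Now choose a new $\eta\to0$, with $\eta\ge k^{-1/4}$, such that this total cost is at most $\eta^2a^2$. For the new $\eta$, the bad vertices have measure $\beta\le\eta a$, so every good vertex is clean. We keep this $\eta$ for the rest of the proof. Then \eqref{eq:start}--\eqref{eq:small} hold, and
\[
\mu(X)=1-\beta,\qquad\beta=o(a),\qquad\int_{[n]\setminus X}\epsilon\ge\eta a\beta .
\]

\medskip
\emph{Step 2: $h=k$.} Let $m_j$ be the mean of $\mu_S$ over the $j$-subsets $S$ of $[h]$. Near equality in \eqref{eq:pairs} gives $h\sim k$ and
\[
\sum_{|S|=2}(\mu_S-m_2)^2=o(a^2).
\]
Since $m_2=O(a^2)$, it follows that
\begin{equation}\label{eq:light}
\mu_S=o(a)\qquad\text{whenever }|S|=2 .
\end{equation}
Let $\chi_i$ be the indicator function of $\{x\in X:i\in B_x\}$, and let $M$ be the Gram matrix of $\chi_1,\dots,\chi_h$. Its diagonal entries are at least $a-o(a)$ by Lemma~\ref{lem:structure}. Its off-diagonal part is within $o(a)$ of $m_2(J-I)$ in Frobenius norm. So all eigenvalues of $M$ are at least $a-o(a)$. These are also the nonzero eigenvalues of the operator $T=\sum_i\chi_i\otimes\chi_i$.

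Write $P(x,y)=\langle u_x,u_y\rangle$ with $u_x\in\RR^k$. The matrix $\int_{[n]}u_xu_x^{\mathsf T}$ has eigenvalues $a$ and $\gamma\ge a$. By \eqref{eq:bounded}, restricting the integral to $X$ changes them by $O(\beta)=o(a)$. So $P$, as an operator on $L^2(X)$, has exactly $k$ nonzero eigenvalues, each at least $a-o(a)$. Since $\|P-T\|=o(a)$, Weyl's inequality shows that $T$ and $P$ have the same rank. Thus $h=k$ and $m_j=(1-\beta)\binom sj/\binom kj$.

\medskip
\emph{Step 3: the main term.} Define
\[
\zeta(x)=\mu\{y\in X:3\le T(x,y)<s\},\qquad
V=\sum_{|S|\in\{2,3\}}\bigl(\mu_S-m_{|S|}\bigr)^2+\int_X\zeta .
\]
The quantity $V$ measures how far the sets $B_x$ are from forming a Steiner system. For an integer $0\le t\le s$,
\[
(t-1)_+^2-\binom t2-\frac3s\binom t3=
\begin{cases}
0,&t\le2,\\[1mm]
\binom{t-1}2\left(1-\frac ts\right),&t\ge3 .
\end{cases}
\]
The right side is nonnegative, and it is at least $1/s$ when $3\le t<s$. Put $t=T(x,y)$ and integrate. Since $\binom kjm_j^2=(1-\beta)^2b_j$, we obtain
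\begin{equation}\label{eq:main}
\|R\|^2\ge(1-\beta)^2\cE+V/s .
\end{equation}

\medskip
\emph{Step 4: the action of $R$.} We have
\[
R=\binom T2-\binom{s-1}2\mathbf 1_{\{T=s\}}-Z,\qquad Z:=\binom{T-1}2\mathbf 1_{\{3\le T<s\}} .
\]
Therefore
\[
(R\chi_i)(x)=\sum_{S\subseteq B_x,\ |S|=2}\mu_{S\cup\{i\}}-\binom{s-1}2\mu_{B_x}\chi_i(x)-(Z\chi_i)(x).
\]
Replace each $\mu_{S\cup\{i\}}$ by $m_{|S\cup\{i\}|}$, replace $\mu_{B_x}$ by $m_3$, and drop the last term. The result is $(s-1)m_2$ if $i\in B_x$, and $\binom s2m_3$ otherwise. So we may write
\[
R\chi_i=\rho\chi_i+\binom s2m_3+\xi_i,\qquad\rho:=(s-1)m_2-\binom s2m_3=O(a^2),
\]
where $\xi_i$ is the error made in the replacement.

Every triple $S\subseteq B_x$ satisfies $0\le\mu_S-\mu_{B_x}\le\zeta(x)$. The numbers $(Z\chi_i)(x)$ are nonnegative, and their sum over $i$ is $O(\zeta(x))$. Hence
\[
\sum_i\xi_i(x)^2=O\Bigl(\zeta(x)^2+\sum_{S\subseteq B_x,\ |S|=2}\ \sum_i\bigl(\mu_{S\cup\{i\}}-m_{|S\cup\{i\}|}\bigr)^2\Bigr).
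\]
When we integrate over $x$, each pair $S$ receives the weight $\mu_S$, which is $o(a)$ by \eqref{eq:light}. The same estimate gives $\zeta(x)=o(a)$. Thus $\sum_i\int\xi_i^2\le o(a)V$.

The identity $(s-1)(\mu_{\{i\}}-m_1)=\sum_{j\ne i}(\mu_{\{i,j\}}-m_2)$ and Cauchy--Schwarz give
\begin{equation}\label{eq:points}
\sum_i\bigl(\mu_{\{i\}}-m_1\bigr)^2\le2kV .
\end{equation}
Put $\rho'=\binom s2m_3/m_1=O(a^2)$, and consider the operator
\[
F=R-\rho\,\mathrm{Id}-\rho'J .
\]
Then $F\chi_i=\xi_i-\rho'(\mu_{\{i\}}-m_1)$, so $\sum_i\int(F\chi_i)^2\le o(a)V$. Let $\Pi$ be the orthogonal projection onto the span of the $\chi_i$. The eigenvalues of $M$ are at least $a/2$, and so
\begin{equation}\label{eq:F}
\|F\Pi\|^2\le o(1)V,\qquad\|F\|_{\mathrm{op}}=o(a).
\end{equation}
The second estimate holds because $0\le R\le\binom T2$, and the row integrals of $\binom T2$ are $o(a)$ by \eqref{eq:light}.

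\medskip
\emph{Step 5: the cross term.} Let $\Pi^\perp=\mathrm{Id}-\Pi$. Since $T\Pi^\perp=0$,
\[
D=D\Pi+\Pi D\Pi^\perp+\Pi^\perp P\Pi^\perp .
\]
The last summand is positive semidefinite. Step 2 gives $P\preceq\frac2aP^2$, so its trace is at most
\[
\frac2a\|P\Pi^\perp\|^2=\frac2a\|D\Pi^\perp\|^2\le\frac2a\|D\|^2 .
\]
By \eqref{eq:F},
\[
|\langle F,D\rangle|\le2\|F\Pi\|\,\|D\|+\frac2a\|F\|_{\mathrm{op}}\|D\|^2\le o(1)\bigl(V+\|D\|^2\bigr).
\]

On the whole vertex set, $P$ has trace $s$ and mean $\gamma$. By \eqref{eq:bounded}, on $X$ we therefore have $\tr D=O(\beta)$ and $\iint P=\gamma+O(\beta)$. By \eqref{eq:points},
\[
\iint T=\sum_i\mu_{\{i\}}^2=(1-\beta)^2\gamma+O(kV).
\]
Hence $\rho\tr D+\rho'\iint D=O(a^2\beta+aV)$. Adding this to the bound for $\langle F,D\rangle$ gives
\begin{equation}\label{eq:cross}
|\langle R,D\rangle|\le o(1)\bigl(V+\|D\|^2\bigr)+O(a^2\beta).
\end{equation}

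\medskip
\emph{Step 6: conclusion.} Substituting \eqref{eq:main} and \eqref{eq:cross} into \eqref{eq:start}, we find
\[
0\ge\Bigl(\frac1s-o(1)\Bigr)V+(1-o(1))\|D\|^2+\bigl(\eta a-O(a^2)\bigr)\beta .
\]
Since $\eta\ge k^{-1/4}$, all three coefficients are positive for large $k$. Thus $V=0$, $D=0$ and $\beta=0$.

So $X=[n]$ and $P=T$. As $V=0$, any two distinct sets among the $B_x$ share at most two points, and every triple $S$ has $\mu_S=m_3>0$. The distinct sets $B_x$ therefore form a Steiner system $\cB$ of type $S(3,s,k)$, and each block is assigned to exactly $m_3n$ vertices. Finally, \eqref{eq:budget} and \eqref{eq:main} give
\[
\cE\le\|R\|^2\le\|W-T\|^2\le\int\epsilon\le\cE-2(k-1)a(\theta-\theta_{s,k})\le\cE .
\]
Equality throughout forces $\theta=\theta_{s,k}$ and $W=\min(T,1)$. That is, $G$ is a closed blowup of $\Gamma(\cB)$.
\end{proof}

\begin{rem}
When no Steiner system exists, the bound is still very nearly attained. For the family of all $s$-subsets, the Bonferroni inequalities give $\bar w=p_{s,k}+O(k^{-3})$. Adding a proportion $O(k^{-2})$ of isolated vertices to a large closed blowup makes it satisfy the degree condition. Lemma~\ref{lem:examples} and Theorem~\ref{thm:steiner} then give
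\[
c_k(p_{s,k})=\bigl(1-O(k^{-2})\bigr)\theta_{s,k}
\]
for each fixed $s\ge3$ and all large $k$.
\end{rem}

\end{document}
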